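\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Xne}{X^{\mathrm{n.e.}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On accidental singularities of intersections of symmetroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kulkarni and Vemulapalli showed that, under suitable hypotheses, the scheme of accidental singularities of a complete intersection of $r$ symmetric determinantal hypersurfaces has a cover of degree $2^{r-1}$ built from an associated intersection of quadrics. We give a short proof, which consists of completing the square in each block and row reducing one matrix. It exhibits the cover locally as the extraction of $r-1$ square roots, and it applies in every characteristic and to singular loci of every dimension.
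\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, of any characteristic, and a \emph{block-diagonal tensor with $r$ blocks} $\cA \in k^{n+1} \otimes (\bigoplus_{l=1}^r \Sym_2 k^{d_l})$. Concretely, $\cA$ is a list $A_0, \dots, A_n$ of symmetric matrices of size $m+1 = d_1 + \dots + d_r$, where $A_j$ is block-diagonal with blocks $A_j^{(1)}, \dots, A_j^{(r)}$. Put
\[
M_l := x_0 A_0^{(l)} + \dots + x_n A_n^{(l)}, \qquad f_l := \det M_l .
\]
Each hypersurface $Z(f_l)$ is a \emph{symmetroid}. We study the two schemes
\[
X := Z(f_1, \dots, f_r) \subseteq \PP^n, \qquad
\fC := Z(y^T A_0 y, \dots, y^T A_n y) \subseteq \PP^m ,
\]
called in \cite{KV} the \emph{intersection of symmetroids} and the \emph{Cayley variety} of $\cA$.

The main theorem of Kulkarni and Vemulapalli \cite[Theorem~1.1.1]{KV} recovers part of the singular scheme of $X$ from $\fC$. They apply it to hyperplane sections in order to construct theta characteristics of canonical curves. The purpose of this note is to give a simpler proof of that theorem.

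\subsection{Statement of results}

We use the terminology of \cite{KV}. A point of $X$ at which some $M_l$ has corank at least $2$ is an \emph{essential singularity}. Removing these points leaves the open subscheme $\Xne \subseteq X$, on which every $M_l$ has corank exactly $1$. The singular points of $\Xne$ are the \emph{accidental singularities}. An accidental singularity is \emph{coincident} if $Z(f_l : l \in I)$ is singular there for two different proper subsets $I$ of $\{1, \dots, r\}$.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
Suppose that $X$ is a complete intersection with no coincident singularities, and let
\[
Y := \{(x,y) \in \Xne \times \PP^m : \cA(x,y,\cdot) = 0,\ y \in \fC\}.
\]
The first projection $\pi \colon Y \to \Xne$ factors through the subscheme $\sing \Xne$, and $Y \to \sing \Xne$ is finite and locally free of degree $2^{r-1}$. More precisely, $\sing \Xne$ is covered by affine open subschemes $\Spec S$ over which $Y$ is isomorphic to
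\[
\Spec S[t_1, \dots, t_{r-1}]/(t_1^2 - c_1, \dots, t_{r-1}^2 - c_{r-1})
\]
for some $c_1, \dots, c_{r-1} \in S$.
\end{restatable}

This contains \cite[Theorem~1.1.1]{KV}, which asserts that $Y$ is a finite cover of $\sing \Xne$ of degree $2^{r-1}$ under the further assumptions that $\sing \Xne$ has dimension $0$, that the characteristic is not $2$ or $3$, and that each symmetroid is integral of degree at least $2$.

The proof in \cite[Section~4.2]{KV} compares $Y$ and $\sing \Xne$ through a third scheme, which lies in $\PP^n \times \PP^{(m+1)^2-1}$. It introduces four bundles, made from the adjugates of the blocks, the gradients of the $f_l$, the kernels of the blocks, and the squares of these kernels. Jacobi's formula and a section constructed over Artinian local rings identify the third scheme with $\sing \Xne$. Two of the bundles are then matched through their maps to a Grassmannian, and $Y$ is obtained by pulling back along a variant of the Veronese map.

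We dispense with the third scheme, the four bundles and the maps between them, and we use neither adjugates nor Jacobi's formula. Instead we allow changes of basis whose entries are functions on $X$. After one such change, the equations of $Y$ and of $\sing \Xne$ are read from the same $(n+1) \times r$ matrix, and the theorem is visible from its echelon form. In particular, flatness and the scheme-theoretic factorization of $\pi$ need no separate argument.

\subsection{Additional results on the fibres}

The same equations give the dimension of every fibre of $\pi$, including those over coincident singularities. In characteristic not $2$, they also give the number and the multiplicities of the points in each finite fibre. See Corollary~\ref{cor:fibres}.

\subsection{Historical notes}

For one block, the statement about points is classical: a quadric of corank $1$ in a linear system is a singular point of the discriminant exactly when its vertex is a base point. See Wall \cite{Wal} and the account in \cite[Lemma~2.1]{Hel}. The statement for several blocks and for schemes is due to Kulkarni and Vemulapalli.

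The individual operations used below are all familiar. Splitting off the nondegenerate part of a quadratic form is the usual local method for quadric bundles \cite{Bea, APS}. Sheshadri \cite{She} uses it to describe the kernel incidence scheme of one symmetric matrix near a smooth point of its determinant. The derivative in Lemma~\ref{lem:block}(b) is a version over rings of a calculation made at a smooth point in \cite[Proposition~2.0.2]{KV}. Row reduction appears in \cite[Lemma~4.2.2]{KV}, where it is applied on the singular scheme; we apply it on $X$ itself, so that it also produces the equations of the singular scheme. Finally, the equations \eqref{eq:N} for $Y$ are those of the Cayley trick (see \cite[Section~4]{Klo}), with the multipliers replaced by squares up to units. What we contribute is the direct route from these operations to Theorem~\ref{thm:main}.

\subsection{Outline}

Section~\ref{sec:setup} fixes conventions and turns the hypothesis on coincident singularities into a rank condition. Section~\ref{sec:conics} shows the method on a pair of conics and is not needed afterwards. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:fibres} describes the fibres of $\pi$. The proofs use no result from the works cited above.

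\section{Notation and setup}\label{sec:setup}

Write $y = (y^{(1)}, \dots, y^{(r)})$, where $y^{(l)}$ has $d_l$ entries. The condition $\cA(x,y,\cdot) = 0$ stands for $(\sum_j x_j A_j)\, y = 0$. Thus $Y$ is the closed subscheme of $\Xne \times \PP^m$ with equations
\begin{equation}\label{eq:Y}
M_l \, y^{(l)} = 0 \quad (1 \le l \le r), \qquad\qquad
\sum_{l=1}^r (y^{(l)})^T A_j^{(l)} y^{(l)} = 0 \quad (0 \le j \le n).
\end{equation}

From now on $X$ is a \emph{complete intersection}, meaning that it has codimension $r$ in $\PP^n$. Let
\[
J := \left( \frac{\partial f_l}{\partial x_j} \right)_{0 \le j \le n,\ 1 \le l \le r}
\]
be the Jacobian matrix, written with one column for each block. The scheme $\sing \Xne$ is cut out in $\Xne$ by the $r \times r$ minors of $J$. On $X \cap \{x_i = 1\}$, Euler's relation makes row $i$ of $J$ a combination of the other rows. So this is the usual scheme structure on the singular locus, and the tangent space of $X$ at $p \in X(\bar k)$ has dimension $n - \rk J(p)$.

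The hypothesis on coincident singularities enters only through the next lemma, which is one direction of \cite[Lemma~4.0.3]{KV}.

\begin{lemma}\label{lem:rank}
If $p \in \Xne(\bar k)$ is not a coincident singularity, then $\rk J(p) \ge r-1$.
\end{lemma}

\begin{proof}
Suppose that $\rk J(p) \le r-2$. Then $r \ge 2$ and $\dim T_pX \ge n-r+2$, so $p$ is an accidental singularity. Let $X' \supseteq X$ be obtained by omitting any one of the $f_l$. One equation cuts $X'$ down to $X$, so $X'$ has dimension at most $n-r+1$ at $p$. Since $T_pX' \supseteq T_pX$, it is singular at $p$. There are $r \ge 2$ choices of the omitted equation, so $p$ is coincident.
\end{proof}

\section{Two conics: a point of fourfold contact}\label{sec:conics}

Assume in this section that the characteristic is not $2$, and take
\[
M_1 = \begin{bmatrix} x_2 & x_1 \\ x_1 & x_0 \end{bmatrix}, \qquad
M_2 = -\begin{bmatrix} x_2 & x_1 \\ x_1 & x_0 + x_2 \end{bmatrix}.
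\]
Then $f_1 = x_0x_2 - x_1^2$ and $f_2 = f_1 + x_2^2$, so $X = \Xne = \Spec k[w]/(w^4)$, embedded by $x = (1 : w : w^2)$. Over this ring the linear equations in \eqref{eq:Y} have the general solution $y^{(1)} = t_1 (1, -w)$, $y^{(2)} = t_2 (1, -w + w^3)$. The three quadratic equations become $N \cdot (t_1^2, t_2^2)^T = 0$, where
\[
N = \begin{bmatrix} w^2 & -w^2 \\ -2w & 2w - 2w^3 \\ 1 & -1 - w^2 \end{bmatrix},
\qquad \text{with echelon form} \qquad
\begin{bmatrix} 1 & -1 - w^2 \\ 0 & w^3 \\ 0 & 0 \end{bmatrix}.
\]
Multiplying the second column of $N$ by the unit $-1-w^2$ gives $J$. The echelon form therefore displays both the singular scheme and its double cover:
\[
\sing X = \Spec k[w]/(w^3), \qquad Y = \Spec k[w,t_1]/(w^3,\ t_1^2 - 1 - w^2).
\]

\section{Accidental singularities of intersections of symmetroids}\label{sec:proof}

We first complete the square in a single block.

\begin{lemma}\label{lem:block}
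Let $M$ be a symmetric $d \times d$ matrix over a commutative ring $R$. Suppose that $\det M = 0$ and that $M$ has corank $1$ at $p \in \Spec R$. After replacing $\Spec R$ by an affine neighbourhood of $p$, there are a unit $u$ and a vector $v \in R^d$, with some entry $v_i$ equal to $1$, such that:
\begin{enumerate}[(a)]
\item over every $R$-algebra, the equations $My = 0$ are equivalent to $y = y_i v$;
\item for every $d \times d$ matrix $A$ over $R$, we have $\det(M + \epsilon A) = \epsilon\, u\, v^T A v$ in $R[\epsilon]/(\epsilon^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the coordinates so that a kernel vector of $M(p)$ has nonzero first entry. The first column of $M(p)$ is then a combination of the other columns, and by symmetry the first row is a combination of the other rows. Deleting both leaves the rank equal to $d-1$. Hence, if we write
\[
M = \begin{bmatrix} a & b^T \\ b & B \end{bmatrix} \qquad (a \in R),
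\]
then $u := \det B$ does not vanish at $p$, and we may assume that it is a unit. Put
\[
P := \begin{bmatrix} 1 & 0 \\ -B^{-1}b & I \end{bmatrix},
\qquad \text{so that} \qquad
P^T M P = \begin{bmatrix} a - b^T B^{-1} b & 0 \\ 0 & B \end{bmatrix} = \begin{bmatrix} 0 & 0 \\ 0 & B \end{bmatrix}.
\]
The corner entry vanishes because its product with $u$ is $\det M$. Let $v$ be the first column of $P$.

Writing $y = P \binom{y_1}{z}$ turns $My = 0$ into $Bz = 0$, that is, into $z = 0$. This is (a). For (b), the first row of $P^T(M + \epsilon A)P$ is $\epsilon$ times the first row of $P^TAP$. Once this factor is taken out of the determinant, we may set $\epsilon = 0$ in the other rows. As $\det P = 1$, we get
\[
\det(M + \epsilon A) = \epsilon \det \begin{bmatrix} v^T A v & * \\ 0 & B \end{bmatrix} = \epsilon\, u\, v^T A v. \qedhere
\]
\end{proof}

\maintheorem*

\begin{proof}
The assertions are local on $\Xne$. Let $p \in \Xne$ be a closed point, singular or not, and let $U = \Spec R \subseteq \Xne$ be an affine neighbourhood of $p$ inside a standard chart $x_i = 1$. We shrink $U$ around $p$ whenever necessary. Lemma~\ref{lem:block} applies to each $M_l$ over $R$ and gives a vector $v_l$ and a unit $u_l$. Let $N$ be the $(n+1) \times r$ matrix over $R$ with entries
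\[
N_{jl} := v_l^T A_j^{(l)} v_l .
\]

By part (a) of the lemma, the linear equations in \eqref{eq:Y} cut out a copy of $\PP^{r-1}_R$ in $\PP^m_R$, parametrized by $y = (t_1v_1, \dots, t_rv_r)$. On it, the quadratic equations in \eqref{eq:Y} read $\sum_l N_{jl} t_l^2 = 0$. Moreover, $\partial f_l/\partial x_j$ is the coefficient of $\epsilon$ in $\det(M_l + \epsilon A_j^{(l)})$, which is $u_l N_{jl}$ by part (b). So $J$ is obtained from $N$ by scaling the columns by units. Therefore, as schemes,
\begin{equation}\label{eq:N}
\pi^{-1}(U) = Z\bigl(N \cdot (t_1^2, \dots, t_r^2)^T\bigr) \subseteq \PP^{r-1}_R,
\qquad
\sing U = Z(r \times r \text{ minors of } N) \subseteq U .
\end{equation}

Neither right-hand side changes when $N$ is multiplied on the left by an element of $\GL_{n+1}(R)$. By Lemma~\ref{lem:rank}, some minor of $N$ of size $r-1$ is nonzero at $p$. After shrinking $U$ and renumbering the blocks, this minor is a unit and lies in the first $r-1$ columns. Row operations then bring $N$ to the form
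\[
\begin{bmatrix} I_{r-1} & -c \\ 0 & g \end{bmatrix},
\qquad c \in R^{r-1}, \quad g \in R^{n-r+2}.
\]
The $r \times r$ minors of this matrix generate the same ideal as the entries of $g$. Thus $\sing U = \Spec S$, where $S := R/(g_1, \dots, g_{n-r+2})$. The equations of $\pi^{-1}(U)$ are now
\[
t_l^2 = c_l t_r^2 \quad (1 \le l \le r-1), \qquad\qquad g_j t_r^2 = 0 \quad (1 \le j \le n-r+2).
\]
If $t_r$ vanished at a point of $\pi^{-1}(U)$, so would every $t_l$. Hence $\pi^{-1}(U)$ lies in the chart $t_r = 1$, and as a scheme over $U$,
\begin{equation}\label{eq:roots}
\pi^{-1}(U) = \Spec S[t_1, \dots, t_{r-1}]/(t_1^2 - c_1, \dots, t_{r-1}^2 - c_{r-1}).
\end{equation}
The ring on the right is an $S$-algebra, and it is free as an $S$-module on the $2^{r-1}$ squarefree monomials in $t_1, \dots, t_{r-1}$.
\end{proof}

\begin{remark}\label{rem:hyp}
The description \eqref{eq:N} holds near every point $p$ of $\Xne$, whether or not $X$ has coincident singularities. To pass to \eqref{eq:roots} we used only that $\rk J(p) \ge r-1$.
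\end{remark}

\section{Fibres of $\pi$ and ramification}\label{sec:fibres}

We now allow coincident singularities. The first part of the following corollary shows that the rank condition of Remark~\ref{rem:hyp} is also necessary for $\pi$ to be finite. The group $\{\pm 1\}^r$ acts on $Y$ over $\Xne$ by changing the signs of the $y^{(l)}$.

\begin{corollary}\label{cor:fibres}
Let $k$ be algebraically closed, and let $p \in X(k)$ be an accidental singularity of the complete intersection $X$.
\begin{enumerate}[(a)]
\item The fibre $\pi^{-1}(p)$ has dimension $r - 1 - \rk J(p)$.
\item Suppose that $\rk J(p) = r-1$ and that the characteristic is not $2$. Let $s$ be the number of nonzero entries of a generator of $\ker J(p) \subseteq k^r$. Then $\pi^{-1}(p)$ consists of $2^{s-1}$ points, each of multiplicity $2^{r-s}$, and they form one orbit of $\{\pm 1\}^r$.
\end{enumerate}
\end{corollary}

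\begin{proof}
By \eqref{eq:N}, the fibre is the preimage of $\PP(\ker N(p))$ under the map $\PP^{r-1} \to \PP^{r-1}$ that squares each coordinate. This map is finite and surjective, and $\rk N(p) = \rk J(p)$, which gives (a).

In case (b), the kernel of $N(p)$ is spanned by $(c_1(p), \dots, c_{r-1}(p), 1)$, and the kernel of $J(p)$ is obtained from it by rescaling the coordinates. So exactly $s-1$ of the $c_l(p)$ are nonzero. By \eqref{eq:roots}, the fibre is a product of $s-1$ pairs of reduced points $t_l = \pm\sqrt{c_l(p)}$ and $r-s$ double points $t_l^2 = 0$. For $l < r$, changing the sign of $y^{(l)}$ changes the sign of $t_l$ alone, so the action is transitive.
\end{proof}

\end{document}
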